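\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{enumeratealpha}{\begin{enumerate}[label=(\alph*)]}{\end{enumerate}}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bn}{\boldsymbol{n}}
\newcommand{\one}{\boldsymbol{1}}
\newcommand{\m}{\mathfrak{m}}

\begin{document}

\title{Optimal supercongruences for multivariate Ap\'ery numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Straub attached to a partition $\lambda$ and a parameter $\alpha$ a rational function whose Taylor coefficients $A(\bn)$ generalize the Ap\'ery numbers. For $\alpha=\pm1$ and partitions with at least two parts, he proved that $A(p^r\bn)\equiv A(p^{r-1}\bn)$ modulo $p^{2r}$, and modulo $p^{3r}$ if no part exceeds $2$. We determine all $\lambda$ and all integers $\alpha$ for which the modulus $p^{3r}$ is valid for all primes $p\geq7$ and all integer vectors $\bn$. The list has two unexpected entries, one of which is
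\[
\frac{1}{(1-x_1-x_2-x_3)(1-x_4-x_5)+x_1x_2x_3x_4x_5}.
\]
We also express the optimal modulus at an individual odd prime in terms of two truncated hypergeometric sums. For instance, Straub's exponent $2r$ improves to $\lfloor 5r/2\rfloor$ at supersingular primes, and this can be best possible.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{Ap\'ery numbers}
\[
A(n)=\sum_{k=0}^n\binom nk^2\binom{n+k}k^2,
\]
which come from the irrationality proof for $\zeta(3)$ \cite{apery}, satisfy $A(p^rn)\equiv A(p^{r-1}n)$ modulo $p^{3r}$ for primes $p\geq5$. This is due to I.~Gessel \cite{gessel} and Y.~Mimura \cite{mimura} for $r=1$, and in general to M.~Coster \cite{coster}, who built on work of F.~Beukers \cite{beukers}. A.~Straub \cite{straub} found that it is the diagonal case of a congruence in four variables. Namely, $A(n)$ is the coefficient of $(x_1x_2x_3x_4)^n$ in
\[
\frac1{(1-x_1-x_2)(1-x_3-x_4)-x_1x_2x_3x_4},
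\]
and every Taylor coefficient $A(\bn)$ of this function satisfies
\begin{equation}\label{eq:sc}
A(p^r\bn)\equiv A(p^{r-1}\bn)\pmod{p^{3r}}.
\end{equation}

The main theorem of \cite{straub} allows $\ell\geq2$ linear factors in the denominator, in $\lambda_1,\ldots,\lambda_\ell$ variables, and either sign in front of the monomial. It gives the modulus $p^{2r}$ in general, and $p^{3r}$ if all $\lambda_j\leq2$. The sequence
\begin{equation}\label{eq:C}
\sum_{k=0}^n\binom nk^2\binom{n+k}k\binom{n+2k}k,
\end{equation}
which belongs to $\lambda=(3,1)$, is used there to show that $p^{3r}$ can fail. The purpose of this paper is to find the true modulus. We begin with two instances of the answer. The first shows that a change of sign repairs Straub's counterexample.

\begin{theorem}\label{thm:sporadic}
The Taylor coefficients of each of the rational functions
\begin{gather*}
\frac1{(1-x_1-x_2-x_3)(1-x_4)+x_1x_2x_3x_4},\\
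\frac1{(1-x_1-x_2-x_3)(1-x_4-x_5)+x_1x_2x_3x_4x_5}
\end{gather*}
satisfy \eqref{eq:sc} for all primes $p\geq7$ and all $r\geq1$.
\end{theorem}

The second shows that the correct exponent need not be an integer multiple of~$r$.

\begin{theorem}\label{thm:ss}
Let $p\geq7$ be one of the infinitely many supersingular primes of the elliptic curve $y^2=x(x-1)(x-16)$. Then the Taylor coefficients of
\[
\frac1{(1-x_1-x_2-x_3)(1-x_4-x_5-x_6)-x_1x_2\cdots x_6}
\]
satisfy $A(p^r\bn)\equiv A(p^{r-1}\bn)$ modulo $p^{\lfloor5r/2\rfloor}$. For $p=7$, this exponent is best possible for every $r\geq1$.
\end{theorem}

After reviewing Straub's family in Section~\ref{sec:review}, we state our two main results in Section~\ref{sec:main}. Theorem~\ref{thm:class} lists all members of the family which satisfy \eqref{eq:sc} for all $p\geq7$. It allows a single linear factor and an arbitrary integer in place of the sign. Theorem~\ref{thm:exact} gives the optimal modulus at an individual odd prime. Both rest on an operator, constructed in Section~\ref{sec:op}, which describes the passage from $\bn$ to $p\bn$ exactly. The supercongruences are proved in Section~\ref{sec:sc}, and the completeness of the list in Section~\ref{sec:conv}.

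\section{Review of multivariate Ap\'ery numbers}\label{sec:review}

Throughout, $\lambda=(\lambda_1,\ldots,\lambda_\ell)$, with $\lambda_1\geq\cdots\geq\lambda_\ell\geq1$, is a partition of $d\geq2$, and $\alpha$ is a nonzero integer. (The excluded cases $d=1$ and $\alpha=0$ give only powers of $1+\alpha$ and products of multinomial coefficients.) Split $\{1,\ldots,d\}$ into consecutive blocks $I_1,\ldots,I_\ell$ of sizes $\lambda_1,\ldots,\lambda_\ell$. By \cite[Theorem 3.1]{straub}, the Taylor coefficients of
\[
\Bigg(\prod_{j=1}^\ell\Big(1-\sum_{i\in I_j}x_i\Big)-\alpha x_1\cdots x_d\Bigg)^{-1}
\]
are the numbers
\begin{equation}\label{eq:A}
A(\bn)=A_{\lambda,\alpha}(\bn)=\sum_{k\in\Z}\alpha^kT(\bn;k),\qquad
T(\bn;k)=\prod_{j=1}^\ell\frac{S_j!}{k!\prod_{i\in I_j}(n_i-k)!}.
\end{equation}
Here $D_j=\lambda_j-1$ and $S_j=\sum_{i\in I_j}n_i-D_jk$.

As in \cite{straub}, we allow negative entries, by replacing each $a!$ with $\Gamma(x+1+a)$ and letting $x\to0$. Each of the $\ell$ multinomial coefficients in \eqref{eq:A} is then an integer. It is nonzero exactly when its numerator and denominator have equally many negative entries. Call $\bn\in\Z^d$ \emph{admissible} if the sum \eqref{eq:A} has finitely many nonzero terms. If $\lambda_1\geq2$, every $\bn$ is admissible. Nonnegative $\bn$ are always admissible, and for them $0\leq k\leq\min_in_i$.

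We write $v$ for the $p$-adic valuation and $\one=(1,\ldots,1)$. Rational numbers are congruent modulo $p^e$ if their difference lies in $p^e\Z_p$. For $p\nmid\alpha$, the \emph{optimal exponent} is
\[
e_r=\min_{\bn\text{ admissible}}v\big(A(p^r\bn)-A(p^{r-1}\bn)\big).
\]

\begin{theorem}[{\cite[Theorem 3.2]{straub}}]\label{thm:straub}
Let $\ell\geq2$ and $\alpha=\pm1$. Then $e_r\geq2r$ for odd $p$, and also for $p=2$ if $\alpha=1$. If $\lambda_1\leq2$ and $p\geq5$, then $e_r\geq3r$.
\end{theorem}

For $\ell=1$, Straub conjectured \eqref{eq:sc} when $(d,\alpha)$ is $(3,-4)$ or $(4,-27)$ \cite[Conjectures 3.8 and 3.10]{straub}. The diagonals are then the Franel and the Almkvist--Zudilin numbers. The congruences for the latter were proved by T.~Amdeberhan and R.~Tauraso \cite{at} for $r=1$, and by B.~Alinquant and R.~Osburn \cite{ao} for all~$r$.

Much of the later work concerns sequences in one variable. The modulus $p^{3r}$ was established for further binomial sums in \cite{oss}, and refined by a Bernoulli term in \cite{liu}. S.~Pineda Montoya \cite[Theorem 1.5]{pm} computed the difference $A(p^rn)-A(p^{r-1}n)$ modulo $p^{2r+1}$ for four sporadic sequences. This is the closest precedent we know for our exact formulas, and corresponds to the case $h=t=1$ below. In several variables, F.~Beukers and M.~Vlasenko \cite{bv} obtain congruences modulo $p^{2r}$ from the Cartier operator, assuming that certain Hasse--Witt matrices are invertible. We make no assumption of this kind, and the exponent $\lfloor 5r/2\rfloor$ appears where a Hasse invariant vanishes.

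\section{Main results and examples}\label{sec:main}

\begin{theorem}\label{thm:class}
The numbers $A_{\lambda,\alpha}(\bn)$ satisfy \eqref{eq:sc} for all primes $p\geq7$, all $r\geq1$ and all admissible $\bn\in\Z^d$ if and only if one of the following holds:
\begin{enumeratealpha}
\item $\ell\geq3$ and $\alpha=\pm1$;
\item $\lambda$ is $(1,1)$, $(2,1)$ or $(2,2)$, and $\alpha=\pm1$;
\item $\lambda$ is $(3,1)$ or $(3,2)$, and $\alpha=-1$;
\item $\ell=1$, and $(d,\alpha)$ is $(2,-1)$, $(2,-2)$, $(3,-4)$ or $(4,-27)$.
\end{enumeratealpha}
In cases (a), (b) and (d), congruence \eqref{eq:sc} also holds for $p=5$. In case (c) and for $p=5$, it fails for $r=1$, but holds modulo $5^{3r-1}$ for all $r$.
\end{theorem}

Case (b) is part of Theorem~\ref{thm:straub}. Case (a) removes the bound on the parts, and could also be extracted from the estimates in \cite[Section 5]{straub}. The last two entries of (d) are the ones conjectured by Straub; we include short proofs, so that the classification is unconditional. The main points are case (c), which gives Theorem~\ref{thm:sporadic}, and the completeness of the list.

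Our second result concerns a single odd prime $p\nmid\alpha$. Let $\delta=1$ if $p=3$, and $\delta=0$ otherwise. Put
\[
z=\frac{(-1)^\ell}\alpha,\qquad c_m=\prod_{j=1}^\ell\frac{(D_jm)!}{m!^{D_j}},\qquad u_m=\frac{c_mz^m}{m^\ell},
\]
and
\[
F_r=\sum_{0\leq m<p^r}c_mz^m,\qquad W_r=p^{\ell r}\sum_{0<m<p^r}u_m,\qquad
E_r=W_r-W_{r-1}+1-\alpha^{p^r-p^{r-1}}.
\]
Let $\kappa_r=2r$ if $\ell=1$, and $\kappa_r=3r-\delta$ if $\ell\geq2$. We define
\[
t=\inf\{r\geq1:v(E_r)<\kappa_r\},\qquad
h=\begin{cases}1&\text{if }p\nmid F_1,\\ 2&\text{if }p\mid F_1\text{ and }p^2\nmid F_2,\\ \infty&\text{otherwise.}\end{cases}
\]
Here $t=\infty$ is allowed. The letter $h$ is meant to suggest the height of a formal group, although no formal groups are used.

\begin{theorem}\label{thm:exact}
Let $p$ be an odd prime not dividing $\alpha$, and let $s=v(\alpha^{p-1}-1)$.
\begin{enumeratealpha}
\item If $\ell\geq2$ and $\alpha\neq\pm1$, then $e_r\geq2r$ for $r<s$, and $e_r=r+s-1$ for $r\geq s$.
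\item If $\ell\geq3$ and $\alpha=\pm1$, then $e_r\geq3r-\delta$ for all $r$.
\item Suppose that $\ell=1$, or that $\ell=2$ and $\alpha=\pm1$. Then $e_r\geq\kappa_r$ for $r<t$. For $r\geq t$ and $h\in\{1,2\}$,
\begin{equation}\label{eq:exact}
e_r=\kappa_r-\left\lceil\frac{r-t+1}h\right\rceil.
\end{equation}
For $r\geq t$ and $h=\infty$, we have $e_r\geq\kappa_r-1$, with equality if $r=t$.
\end{enumeratealpha}
Whenever an exact value of $e_r$ is asserted, it is attained by some $\bn\in\{1,2\}^d$.
\end{theorem}

In particular, for $\ell=2$ and $\alpha=\pm1$, the ratio $\min(e_r,3r)/r$ always tends to $2$, $5/2$ or $3$. The bound $3r$ is the natural place to stop. Indeed, if $\ell\geq2$ and $\lambda_1\geq2$, then $A(n,n,0,\ldots,0)=\binom{2n}n$. For $p\geq5$ this gives $e_r\leq3r$, unless $p$ divides the Bernoulli number $B_{p-3}$ \cite{granville}.

At small primes, the invariants $t$ and $h$ can be made explicit.

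\begin{corollary}\label{cor:small}
Let $p<\lambda_1$ be an odd prime not dividing $\alpha$, and let $\nu=v(D_1!\cdots D_\ell!)$. Then $h=1$. Moreover:
\begin{enumeratealpha}
\item If $\ell=2$, $\alpha=\pm1$ and $p\geq5$, then $e_r=2r+\nu$ for all $r>\nu$.
\item If $\ell=1$ and $s\leq\nu$, then $e_r=r+s-1$ for all $r\geq s$.
\end{enumeratealpha}
\end{corollary}

\begin{example}
For $\lambda=(3,1)$ and $\alpha=-1$, the diagonal is, up to the sign $(-1)^n$, the alternating version
\[
C(n)=\sum_{k=0}^n(-1)^k\binom nk^2\binom{n+k}k\binom{n+2k}k
\]
of \eqref{eq:C}. We have $C(1)=-5$ and $C(7)=231627895=-5+7^3\cdot675300$. Here $c_m=\binom{2m}m$, and the condition $t>1$ reads
\[
\sum_{m=1}^{p-1}\frac{(-1)^m}{m^2}\binom{2m}m\equiv0\pmod p.
\]
For $p\geq7$, this congruence is contained in work of Tauraso \cite{tauraso}. We note that Z.-W.~Sun \cite{sun} conjectured congruences of the form \eqref{eq:sc}, also for $p\geq7$, for the related sum $\sum_k(-1)^k\binom nk^2\binom{2k}k$.
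\end{example}

\begin{example}
Let $\lambda=(3,3)$, $\alpha=1$ and $p\geq7$. Then $c_m=\binom{2m}m^2$ and
\[
F_1\equiv\sum_{m=0}^{(p-1)/2}\binom{(p-1)/2}m^216^m\pmod p.
\]
This vanishes exactly when $y^2=x(x-1)(x-16)$ is supersingular at $p$ \cite[Theorem V.4.1]{silverman}, which happens for infinitely many $p$ by a theorem of N.~Elkies \cite{elkies}. For such $p$ we have $h\geq2$, and so $e_r\geq3r-\lceil r/2\rceil=\lfloor5r/2\rfloor$. For $p=7$, one finds $7\mid F_1$, $F_2\equiv42\pmod{49}$ and $E_1/49\equiv3\pmod7$. Thus $h=2$, $t=1$ and $e_r=\lfloor5r/2\rfloor$. This deduces Theorem~\ref{thm:ss} from Theorem~\ref{thm:exact}. By contrast, $p=11$ has $h=t=1$ and $e_r=2r$.
\end{example}

\begin{example}
It is observed numerically in \cite[Remark 3.11]{straub} that, for $d\geq5$, the coefficients of
\[
\frac1{1-(x_1+\cdots+x_d)+(d-1)^{d-1}x_1\cdots x_d}
\]
do not seem to satisfy supercongruences. Write $D=d-1\geq4$, so that $\alpha=-D^D$. If $D-1$ has an odd prime factor $p$, then $s=v(D-1)\leq\nu$. Otherwise $(D+1)/2$ is odd, and each of its prime factors $p$ has $s=v((D+1)/2)\leq\nu$. By Corollary~\ref{cor:small}, for every $d\geq5$ there is therefore an odd prime $p\nmid d-1$ at which the optimal exponent is only $r+O(1)$.
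\end{example}

\begin{remark}
Let us state what is not proved here. We do not treat $p=2$. We do not know whether the list in Theorem~\ref{thm:class} stays the same if \eqref{eq:sc} is required only for all sufficiently large $p$. That problem resembles the existence of infinitely many non-Wolstenholme primes, for which a proof has appeared only very recently \cite{bachmann}.

Negative entries of $\bn$ enter the ``only if'' part of Theorem~\ref{thm:class} just once: for $\ell=1$ and $d\geq4$, they show that one particular prime does not divide $\alpha$. For multiples of that prime, we cannot rule out \eqref{eq:sc} for the Taylor coefficients alone.

Finally, for $\ell=1$ and $d\geq4$, we do not list all $\alpha$ with $e_r\geq2r$ for all $r$. Theorem~\ref{thm:exact} gives the criterion $t=\infty$. For an odd prime $p<d$, Lemma~\ref{lem:unique} shows that at most $p-1$ integers prime to $p$ satisfy it.
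\end{remark}

\section{The transfer operator}\label{sec:op}

In this section, $p$ is an odd prime not dividing $\alpha$. The operator we construct is modelled on Dwork's operator $\psi$ \cite{dwork}. It takes the place of the inductive summation in \cite[Lemma 3]{beukers} and \cite[Section 5]{straub}.

A power series over $\Z_p$ is \emph{restricted} if its coefficients tend to $0$. Such a series can be evaluated at integers. Let $R$ be the ring of restricted series in $n_1,\ldots,n_d,k$, and let $\m^j$ be the ideal of those without terms of degree less than $j$. Let $R^\circ\subset R$ be the subring of series whose terms of degree $j$ are divisible by $p^j$ for every $j$.

With $(a)_m=a(a+1)\cdots(a+m-1)$, define $\gamma(a)$ for $a\in\Z$ by
\[
\gamma(0)=1,\qquad \gamma(a+1)=\gamma(a)\frac{(pa+1)_{p-1}}{(p-1)!}.
\]
By induction on $|a|$,
\begin{equation}\label{eq:gamma}
\lim_{x\to0}\frac{\Gamma(x+1+pa)}{\Gamma(x+1+a)}=
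\begin{cases}p!^a\gamma(a)&\text{if }a\geq0,\\ p\cdot p!^a\gamma(a)&\text{if }a<0.\end{cases}
\end{equation}
We need the following analytic form of Jacobsthal's binomial congruence; compare \cite[Chapter 7]{robert}.

\begin{lemma}\label{lem:jac}
We have $\gamma(-a)=1/\gamma(a)$. Moreover,
\[
\frac{\gamma(a_0+\cdots+a_\rho)}{\gamma(a_0)\cdots\gamma(a_\rho)}=1+p^{3-\delta}g(a_0,\ldots,a_\rho)
\]
for all integers $a_i$, where $g$ is a restricted series without terms of degree less than~$3$.
\end{lemma}

\begin{proof}
Pairing the factors $pa+i$ and $pa+p-i$ gives
\[
\frac{\gamma(a+1)}{\gamma(a)}=\prod_{i=1}^{(p-1)/2}\left(1+\frac{p^2a(a+1)}{i(p-i)}\right).
\]
Taking $p$-adic logarithms, we obtain
\[
\log\gamma(a)=\sum_{j\geq1}\frac{(-1)^{j-1}p^{2j}}j\sigma_jP_j(a),\qquad
\sigma_j=\sum_{i=1}^{(p-1)/2}\frac1{i^j(p-i)^j},
\]
where $P_j$ is the polynomial with $P_j(0)=0$ and $P_j(a+1)-P_j(a)=(a(a+1))^j$. Since $-P_j(-a)$ has the same properties, $P_j$ is odd. This proves the first claim, and shows that $Q_j=P_j(\sum a_i)-\sum P_j(a_i)$ has no terms of degree less than $3$.

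We have $P_1=(a^3-a)/3$, so $Q_1$ has integer coefficients, and $p\mid\sigma_1$ if $p\geq5$. For $j\geq2$, the polynomial $P_j$ is integer-valued of degree $2j+1$, so that $(2j+1)!P_j\in\Z[a]$. The coefficients of $p^{2j}Q_j/j$ therefore have valuation at least $2j-v(j)-2j/(p-1)$. This is at least $3-\delta$ and tends to infinity. The second claim follows by exponentiating.
\end{proof}

By Lemma~\ref{lem:jac}, the function
\[
J(\bn,k)=\frac{\prod_j\gamma(S_j)}{\gamma(k)^\ell\prod_i\gamma(n_i-k)}
\]
is given by a series in $1+p^{3-\delta}\m^3$. Let $w=p^{-1}\log(\alpha^{p-1})$, so that $v(w)=s-1$ and $\alpha^{(p-1)k}=\exp(pwk)$. We put
\[
\Omega=\exp(pwk)J\in1+pwk+p^2\m^2.
\]
For $0\leq m<p$, let
\[
K_m(\bn,k)=\frac{(k-m+1)_m^\ell\prod_j(S_j+1)_{D_jm}}{\prod_i(n_i-k+1)_m}.
\]
The constant term of the denominator is a unit, so $K_m(p\bn,pk)\in R^\circ$. The \emph{transfer operator} $\psi\colon R\to R$ is defined by
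\begin{equation}\label{eq:psi}
(\psi\phi)(\bn,k)=\Omega(\bn,k)\sum_{m=0}^{p-1}\alpha^{-m}K_m(p\bn,pk)\,\phi(p\bn,pk-m).
\end{equation}
Note that $K_0=1$, and that $k^\ell$ divides $K_m$ for $m\geq1$. Hence, for every ideal $V$ of $R$ which is generated by monomials and contains $k^\ell$,
\begin{equation}\label{eq:ideal}
\psi V\subset\Omega\cdot(V\cap R^\circ),\qquad \psi1-\Omega\in\Omega\cdot(V\cap R^\circ).
\end{equation}

For admissible $\bn$ and $\phi\in R$, we write
\[
\langle\phi\rangle_{\bn}=\sum_{k\in\Z}\alpha^kT(\bn;k)\phi(\bn,k)\in\Z_p.
\]

\begin{lemma}\label{lem:transfer}
If $\bn$ is admissible, then so is $p\bn$, and $\langle\phi\rangle_{p\bn}=\langle\psi\phi\rangle_{\bn}$. Consequently,
\begin{equation}\label{eq:xi}
A(p^r\bn)-A(p^{r-1}\bn)=\langle\xi_r\rangle_{\bn},\qquad\text{where }\ \xi_r=\psi^{r-1}(\psi1-1).
\end{equation}
\end{lemma}

\begin{proof}
Scaling by $p$ preserves the signs of all entries in \eqref{eq:A}, so $T(\bn;k)$ and $T(p\bn;pk)$ vanish together. If they do not vanish, then the factors $p!^a$ and the extra factors $p$ in \eqref{eq:gamma} cancel in their quotient. In both cases, $T(p\bn;pk)=J(\bn,k)T(\bn;k)$. The functional equation of $\Gamma$ gives $T(p\bn;pk-m)=K_m(p\bn,pk)T(p\bn;pk)$. Since every integer is uniquely of the form $pk-m$ with $0\leq m<p$, the lemma follows.
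\end{proof}

The sums $F_r$ and $W_r$ arise from the restriction of $\psi$ to $\bn=0$. Let $\mu(\phi)$ denote the coefficient of $x^\ell$ in $\phi(0,-x)$.

\begin{lemma}\label{lem:mu}
Suppose that $\ell=1$, or that $\ell=2$ and $\alpha=\pm1$. Then
\[
\mu\big(\psi^r((-k)^\ell)\big)=p^{\ell r}F_r,\qquad \mu(\xi_r)=W_r-W_{r-1}-p^rw.
\]
In particular, $\mu(\xi_r)\equiv E_r$ modulo $p^{\kappa_r}$.
\end{lemma}

\begin{proof}
For integers $x\geq1$, the definitions, \eqref{eq:gamma} and $\gamma(-x)=1/\gamma(x)$ give
\[
\Omega(0,-x)=\frac{p^\ell u_{px}}{u_x},\qquad \alpha^{-m}K_m(0,-x)=\frac{u_{x+m}}{u_x}.
\]
Therefore,
\begin{equation}\label{eq:mu1}
u_x\,(\psi\phi)(0,-x)=p^\ell\sum_{m=0}^{p-1}u_{px+m}\,\phi(0,-px-m).
\end{equation}
As power series, $\alpha^{-m}K_m(0,-x)=u_mx^\ell+O(x^{\ell+1})$ for $m\geq1$. Since $w=0$ if $\ell=2$, it follows that
\begin{equation}\label{eq:mu2}
\mu(\psi\phi)=p^\ell\mu(\phi)-pw\,\phi(0,0)+p^\ell\sum_{m=1}^{p-1}u_m\phi(0,-m).
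\end{equation}
For $q\geq1$, put $\mu_q(\phi)=\mu(\phi)+\sum_{0<x<q}u_x\phi(0,-x)$. Then \eqref{eq:mu1} and \eqref{eq:mu2} combine to
\[
\mu_q(\psi\phi)=p^\ell\mu_{pq}(\phi)-pw\,\phi(0,0).
\]
The operator $\psi$ preserves constant terms. Iterating this identity for $\phi=(-k)^\ell$ and for $\phi=1$ gives the two formulas. The last claim holds because $\alpha^{p^r-p^{r-1}}=\exp(p^rw)$ equals $1$ if $\ell=2$, and is always congruent to $1+p^rw$ modulo $p^{2r}$.
\end{proof}

The next lemma lets us pass from series back to the numbers $A(\bn)$ without loss.

\begin{lemma}\label{lem:test}
Let $\phi\in R$ be a polynomial of degree at most $1$ which is nonzero modulo $p$. Then $\langle k^\ell\phi\rangle_{\bn}$ is a unit for some $\bn\in\{1,2\}^d$.
\end{lemma}

\begin{proof}
We have $\langle k^\ell\phi\rangle_{\one}=\alpha\phi(\one,1)$. If exactly one entry of $\bn\in\{1,2\}^d$ is $2$, then $\langle k^\ell\phi\rangle_{\bn}=2\alpha\phi(\bn,1)$. If all these values vanish modulo $p$, then $\phi\equiv b(k-1)$ for a unit $b$. In that case, $\langle k^\ell\phi\rangle_{2\cdot\one}\equiv2^\ell\alpha^2b$ is a unit.
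\end{proof}

\section{The supercongruences}\label{sec:sc}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
(a) From \eqref{eq:psi} and \eqref{eq:ideal}, we have
\[
\xi_1\in pwk+p^2\m^2,\qquad \psi k\in pk+p^2\m^2,\qquad \psi\m^2\subset p^2\m^2.
\]
By induction, $\xi_r\in p^rwk+p^{r+1}w\m^2+p^{2r}\m^2$. Since $\langle k\rangle_{\one}=\alpha$ and $v(w)=s-1$, the claim follows from \eqref{eq:xi}.

(b) Here $\Omega=J$ and $k^\ell\in\m^3$. By \eqref{eq:ideal}, we have $\xi_1\in p^{3-\delta}\m^3$ and $\psi\m^3\subset p^3\m^3$. Hence $\xi_r\in p^{3r-\delta}\m^3$.

(c) Put
\[
L=\Z_pk^\ell+\m^{\ell+1},\qquad \Phi=p^{-\ell-1}\psi,\qquad \eta_r=p^{-\kappa_r}\xi_r=\Phi^{r-1}\eta_1.
\]
Applying \eqref{eq:ideal} to the ideal $L$, we find that
\begin{equation}\label{eq:L}
\eta_1\in p^{-1}\Z_pk^\ell+L,\qquad \Phi L\subset p^{-1}\Z_pk^\ell+L.
\end{equation}
So, if $r=1$ or $\eta_{r-1}\in L$, then $\eta_r$ lies in $L$ exactly when $p^{\kappa_r}$ divides $\mu(\xi_r)$. By Lemma~\ref{lem:mu}, it follows that $\eta_r\in L$ for $r<t$, which gives $e_r\geq\kappa_r$.

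Now suppose that $t$ is finite. For a polynomial $\phi\in R$ of degree at most $1$, write $[\phi]=k^\ell\phi+pL$. The same argument shows that $p\eta_t\in[\omega]$ for a unit $\omega\in\Z_p$.

By \eqref{eq:ideal}, the relation $\psi(k^\ell\phi)=p^\ell k^\ell\chi\phi$ defines a linear map $\chi\colon R\to\Omega R^\circ$. We may thus write
\[
\chi\phi\in f(\phi)+p\Lambda_\phi+p^2\m^2,
\]
with $f(\phi)\in\Z_p$ and a linear form $\Lambda_\phi$ over $\Z_p$. By Lemma~\ref{lem:mu}, the constant term of $\chi^r1$ is $F_r$. Also, $\chi n_i=pn_i\chi1$. Hence,
\begin{equation}\label{eq:f}
f(1)=F_1,\quad f(n_i)=0,\quad \Lambda_{n_i}=F_1n_i,\quad F_2\equiv F_1^2+pf(\Lambda_1)\pmod{p^2}.
\end{equation}
By \eqref{eq:L}, we have $\Phi[\phi]\subset k^\ell(p^{-1}f(\phi)+\Lambda_\phi+\Z_p)+pL$. This yields two rules:
\begin{enumerate}[label=(\roman*)]
\item $p\,\Phi[\phi]\subset[f(\phi)]$;
\item if $p\mid f(\phi)$, then each element of $\Phi[\phi]$ lies in $[b+\Lambda_\phi]$ for some $b\in\Z_p$.
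\end{enumerate}

If $h=1$, then (i) gives $p^{j+1}\eta_{t+j}\in[\omega F_1^j]$ for all $j\geq0$.

If $h=2$, then $p\mid f(1)$, and $f(\Lambda_1)$ is a unit by \eqref{eq:f}. By (ii), the operator $\Phi$ takes an element of $[\omega]$ into some $[b+\omega\Lambda_1]$. By (i), the operator $p\Phi$ takes this set into $[\omega']$, where $\omega'=bF_1+\omega f(\Lambda_1)$ is again a unit. These two steps repeat.

In both cases, $p^{\lceil(j+1)/h\rceil}\eta_{t+j}\in[\phi_j]$ with $\phi_j$ nonzero modulo $p$. Formula \eqref{eq:exact} now follows from \eqref{eq:xi} and Lemma~\ref{lem:test}. The same reasoning gives $e_t=\kappa_t-1$ for every $h$.

Finally, let $h=\infty$. Let $P$ be the module of all $\phi$ of degree at most $1$ with $p\mid f(\phi)$. By \eqref{eq:f}, it contains $1$, $\Lambda_1$ and all $n_i$. We claim that $\Lambda_\phi\in P$ for $\phi\in P$. If $p\mid f(k)$, then $P$ contains all polynomials of degree at most $1$, and this is clear. Otherwise $P$ is spanned by $1$, the $n_i$ and $pk$, and the claim holds for each of these. By (ii), it follows that for every $r\geq t$ we have $p\eta_r\in[\phi]$ with some $\phi\in P$. Hence $e_r\geq\kappa_r-1$.
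\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:small}]
Let $\|m\|$ be the sum of the base $p$ digits of $m$. Legendre's formula and $\|Dm\|\leq\|D\|\,\|m\|$ give
\[
(p-1)\,v\left(\frac{(Dm)!}{m!^D}\right)=D\|m\|-\|Dm\|\geq(p-1)\,\|m\|\,v(D!).
\]
So $v(c_m)\geq\|m\|\nu$, where $\nu\geq1$. In particular, $h=1$. Next,
\[
\frac{W_r-W_{r-1}}{p^{\ell r}}=\sum_{\substack{0<m<p^r\\p\nmid m}}u_m+\sum_{0<m<p^{r-1}}c_mz^m\,\frac{\Omega(0,-m)-1}{(pm)^\ell}.
\]
In case (a), $(pm)^3$ divides $\Omega(0,-m)-1$. So $u_1$ has valuation $\nu$, and all other terms have larger valuation. Thus $v(E_r)=2r+\nu$ and $t=\nu+1$. In case (b), $pm$ divides $\Omega(0,-m)-1$, so all terms have valuation at least $\nu\geq s$. Thus $v(E_r)=r+s-1$ and $t=s$. Now apply \eqref{eq:exact}.
\end{proof}

We turn to the cases listed in Theorem~\ref{thm:class}. We use the well-known congruence
\begin{equation}\label{eq:pow}
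\sum_{0<m<p^r,\ p\nmid m}\frac{\varepsilon^m}{m^2}\equiv0\pmod{p^{r-\delta}},\qquad\varepsilon=\pm1.
\end{equation}
For $\varepsilon=-1$, it follows by pairing $m$ with $p^r-m$. For $\varepsilon=1$, the substitution $m\mapsto2m$ shows that three times the sum vanishes modulo $p^r$.

Case (c) depends on a finite identity in the spirit of Ap\'ery's series for $\zeta(3)$. The use of such identities to prove congruences is taken from \cite{tauraso} and \cite{hp}.

\begin{lemma}\label{lem:golden}
If $\lambda$ is $(3,1)$ or $(3,2)$ and $\alpha=-1$, then $5E_r\equiv0$ modulo $p^{3r-\delta}$ for all odd primes $p$ and all $r\geq1$.
\end{lemma}

\begin{proof}
We first show that, for $M\geq0$,
\begin{equation}\label{eq:wz}
\frac54\sum_{m=1}^M\frac{(-1)^m}{m^2}\binom{2m}m+\frac12\sum_{m=1}^M\frac1{m^2}=\sum_{j=1}^M\frac{(-1)^j}{j^2}\frac{(M+j)!(M-j)!}{M!^2}.
\end{equation}
Put $b_j=(-1)^j(M+j-1)!(M-j)!$. When $M-1$ is replaced by $M$, the summand on the right with index $j<M$ increases by
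\[
(-1)^{j+1}\frac{(M+j-1)!(M-j-1)!}{M!^2}=\frac{b_{j+1}-b_j}{2M\cdot M!^2}.
\]
These changes add up to $\frac{(-1)^M}{4M^2}\binom{2M}M+\frac1{2M^2}$. The new summand is $\frac{(-1)^M}{M^2}\binom{2M}M$. So \eqref{eq:wz} follows by induction.

Let $q=p^r$, take $M=q-1$ and multiply by $q^2$. This gives
\begin{equation}\label{eq:tau}
\frac54W_r+\frac12\sum_{0<m<q}\frac{q^2}{m^2}=\sum_{0<j<q}\tau(q,j),
\end{equation}
where
\[
\tau(q,j)=\frac{(-1)^jq^4}{j^2(q^2-j^2)}\frac{(q+j)!(q-j)!}{q!^2}=\frac{(-1)^jq^3}{j^2(q-j)}\prod_{i=1}^{j-1}\frac{q+i}{q-i}.
\]
The second expression shows that $v(\tau(q,j))=3(r-v(j))$. In particular, the terms with $p\nmid j$ vanish modulo $p^{3r}$. For $j=pj'$ and $q=pq'$, the first expression and two applications of Lemma~\ref{lem:jac} give
\[
\frac{\tau(q,j)}{\tau(q',j')}=\frac{\gamma(q'+j')\gamma(q'-j')}{\gamma(2q')}\cdot\frac{\gamma(2q')}{\gamma(q')^2}\equiv1\pmod{p^{3v(j)-\delta}}.
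\]
Hence the right side of \eqref{eq:tau} is unchanged modulo $p^{3r-\delta}$ when $q$ is replaced by $q'$. By \eqref{eq:pow}, so is the sum on the left. Since $E_r=W_r-W_{r-1}$, the lemma follows.
\end{proof}

For $\ell=1$, write $D=d-1$ and $N=N(\bn)=n_1+\cdots+n_d$. In this case, it suffices to verify \eqref{eq:sc} for three vectors.

\begin{lemma}\label{lem:three}
Let $\ell=1$, $p\geq5$ and $p\nmid\alpha$. Let $\bn,\bn',\bn''$ be vectors with smallest entries $1$, $1$ and $2$, respectively, such that
\[
T(\bn;1),\qquad T(\bn';1),\qquad T(\bn'';2),\qquad N(\bn)-N(\bn')
\]
are prime to $p$. If \eqref{eq:sc} holds for these three vectors and all $r\leq r_0$, then $\xi_r\in p^{3r}R$ for all $r\leq r_0$.
\end{lemma}

\begin{proof}
Let $V=kR+\m^3$. As $p\geq5$, we have $\Omega\in1+pwk+\frac12(pwk)^2+p^3\m^3$. By \eqref{eq:ideal}, the series $\xi_1$ and all elements of $\psi V$ lie in $V$, and their terms of degree at least $3$ are divisible by $p^3$.

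We show by induction that $\xi_r\in p^{3r}V$. Suppose that $r=1$ or $\xi_{r-1}\in p^{3r-3}V$. Since $\xi_r$ is symmetric in the $n_i$,
\[
\xi_r\in k(b_0+b_1k+b_2N)+p^{3r}\m^3
\]
with $b_i\in\Z_p$. Assume that the $b_i$ are not all divisible by $p^{3r}$. Dividing $b_0+b_1k+b_2N$ by a power of $p$, we obtain a polynomial $\phi$, nonzero modulo $p$, such that $\langle k\phi\rangle$ vanishes modulo $p$ at all three vectors. The first two vectors force $\phi\equiv b(k-1)$, and the third then forces $b\equiv0$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:class}, sufficiency]
Let $p\geq5$. Case (a) is Theorem~\ref{thm:exact}(b). In case (b), we have $c_m=1$, so $t=\infty$ by \eqref{eq:pow}. In case (c), Lemma~\ref{lem:golden} gives $t=\infty$ for $p\geq7$. For $p=5$, one computes $v(E_1)=2$, $F_1=55$ and $25\mid F_2$, so that $t=1$ and $h=\infty$. Theorem~\ref{thm:exact}(c) now gives the claims in cases (b) and (c).

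For case (d), we use Lemma~\ref{lem:three}. Since $1-x_1-x_2-\alpha x_1x_2=(1-x_1)(1-x_2)-(1+\alpha)x_1x_2$,
\begin{equation}\label{eq:d2}
A_{(2),\alpha}(\bn)=A_{(1,1),1+\alpha}(\bn)\qquad\text{for }\bn\in\Z_{\geq0}^2.
\end{equation}
The right side equals $1$ if $\alpha=-1$, and belongs to case (b) if $\alpha=-2$. So the lemma applies with the vectors $(1,1)$, $(1,2)$, $(2,2)$.

In the two remaining cases, $\alpha=-D^D$. For positive $\bn$, the sum \eqref{eq:A} can be written as
\[
A(\bn)=T(\bn;0)\sum_{k=0}^{\min n_i}\frac{(-n_1)_k\cdots(-n_d)_k}{k!\prod_{j=0}^{D-1}((j-N)/D)_k}.
\]
We restrict to vectors with $N=Dn_d$. For these, the factor $(-n_d)_k$ cancels, and the smallest entry occurs among $n_1,\ldots,n_{d-1}$.

If $d=3$, the Chu--Vandermonde identity gives
\[
A(n_1,n_2,n_1+n_2)=\binom{2n_1}{n_1}\binom{2n_2}{n_2},
\]
which satisfies \eqref{eq:sc} by Lemma~\ref{lem:jac}. Lemma~\ref{lem:three} applies with $(1,1,2)$, $(1,2,3)$, $(2,2,4)$, for which the relevant values of $T$ are $2$, $12$, $6$.

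If $d=4$ and $n_1+n_2+n_3=2n_4$, the Pfaff--Saalsch\"utz identity \cite[Theorem 2.2.6]{aar} gives $A(\bn)=T(\bn;0)\rho(\bn)$, where
\[
\rho(\bn)=\frac{(\beta+n_2-n_4)_{n_1}(\beta+n_3-n_4)_{n_1}}{(\beta-n_4)_{n_1}(\beta+n_2+n_3-n_4)_{n_1}}
\]
for either choice of $\beta\in\{\frac13,\frac23\}$. Suppose that $p^{r-1}$ divides $\bn$. We compute $\rho(p\bn)$ with $\beta=\frac13$, and $\rho(\bn)$ with the $\beta$ for which $p\beta-\frac13\in\Z$. The factors of $\rho(p\bn)$ which are divisible by $p$ then combine to $\rho(\bn)$. Hence,
\[
\frac{\rho(p\bn)}{\rho(\bn)}=\prod_y\frac{(y+pn_2)(y+pn_3)}{y(y+pn_2+pn_3)}\equiv1+p^2n_2n_3\sum_y\frac1{y^2}\pmod{p^{3r}},
\]
where $y$ runs over the $p$-adic units among the numbers $\frac13-pn_4+j$, $0\leq j<pn_1$. These cover each unit class modulo $p^r$ equally often. By \eqref{eq:pow}, the quotient is $1$ modulo $p^{3r}$. So is $T(p\bn;0)/T(\bn;0)=J(\bn,0)$. Thus \eqref{eq:sc} holds for all positive $\bn$ with $n_1+n_2+n_3=2n_4$.

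For $p\geq7$, Lemma~\ref{lem:three} applies with $(1,1,2,2)$, $(1,1,4,3)$, $(2,2,2,3)$, for which the values of $T$ are $6$, $60$, $3$. For $p=5$, we replace the second vector with $(1,1,6,4)$, for which the value is $504$.
\end{proof}

\section{The converse}\label{sec:conv}

It remains to show that the list in Theorem~\ref{thm:class} is complete. Most of the work concerns $\ell=1$, for which we need four lemmas.

\begin{lemma}\label{lem:unit}
Let $\ell=1$ and $p\geq5$. If \eqref{eq:sc} holds for $r=1$ and $\bn=\pm\one$, then $p\nmid\alpha$.
\end{lemma}

\begin{proof}
Suppose that $p\mid\alpha$. For $0<k<p$, the number $T(p\one;k)$ is a multiple of $\binom pk$. Hence $A(p\one)\equiv T(p\one;0)\equiv d!$ modulo $p^2$. Since $A(\one)=d!+\alpha$, it follows that $v(\alpha)\geq2$. Next, $A(-\one)=1/\alpha$, while
\[
A(-p\one)=\sum_{0\leq m<p/D}\pm\alpha^{-p-m}\frac{(p+m-1)!}{(p-Dm-1)!\,m!^d}.
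\]
The quotients of factorials have valuation $0$ for $m=0$, and $1$ otherwise. So the valuations of the summands strictly decrease, and $v(A(-p\one))\leq-p\,v(\alpha)<v(A(-\one))<0$. This contradicts \eqref{eq:sc}.
\end{proof}

Let $H_m=1+\frac12+\cdots+\frac1m$, and put
\[
X=\sum_{m=1}^{p-1}u_m,\qquad Y=\sum_{m=1}^{p-1}\frac{u_m}m,\qquad Z=\sum_{m=1}^{p-1}u_m(H_{Dm}-H_m).
\]
All summands are $p$-integral. Modulo $p$, only the indices with $Dm<p$ contribute to $X$ and $Y$. The summand of $Z$ is congruent to $u_m/p$ if $p\leq Dm<2p$, and to $0$ if $Dm\geq2p$.

\begin{lemma}\label{lem:XYZ}
Let $\ell=1$, $p\geq5$ and $p\nmid\alpha$. If $e_1\geq3$, then $Z\equiv X^2+2Y\equiv0$ modulo $p$.
\end{lemma}

\begin{proof}
Lemma~\ref{lem:three}, applied to $\one$, $(2,1,\ldots,1)$ and $2\cdot\one$, shows that $\psi1\in1+p^3R$. Put $k=-x$. Up to terms of degree at least $3$, we have, for $m\geq1$,
\[
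\alpha^{-m}K_m(\bn,-x)=u_mx\Big(1+(N+Dx)(H_{Dm}-H_m)-\frac xm\Big),
\]
and therefore
\[
\psi1=\exp(-pwx)\big(1+pXx+p^2ZNx+p^2(DZ-Y)x^2\big).
\]
The coefficients of $x$, $Nx$ and $x^2$ show that $X-w$, $Z$ and $DZ-Y-wX+w^2/2$ vanish modulo $p$. The claim follows.
\end{proof}

\begin{lemma}\label{lem:unique}
Let $\ell=1$ and let $p$ be odd. A nonzero residue class modulo $p$ on which $h=1$ contains at most one $\alpha$ with $t=\infty$.
\end{lemma}

\begin{proof}
Suppose that $\alpha$ and $\alpha\exp(-\tau)$ both have $t=\infty$, where $\tau\in p\Z_p$. In passing from the first to the second, $w$ decreases by $(p-1)\tau/p$, and $u_m$ increases by $\tau c_mz^m$ modulo $p\tau$. By Lemma~\ref{lem:mu},
\[
p^{-r}\mu(\xi_r)=\sum_{0<m<p^r}u_m-\frac1p\sum_{0<m<p^{r-1}}u_m-w.
\]
This number therefore changes by $-\tau F_{r-1}/p$ modulo $\tau$. Now $F_{r-1}$, the constant term of $\chi^{r-1}1$, is congruent to $F_1^{r-1}$ modulo $p$, and so is a unit. On the other hand, $t=\infty$ means that both values of $p^{-r}\mu(\xi_r)$ are divisible by $p^r$. As this holds for all $r$, we conclude that $\tau=0$.
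\end{proof}

\begin{lemma}\label{lem:d3}
Let $\lambda=(3)$ and $\alpha\notin\{-1,-2,-3,-4\}$. Then there are infinitely many primes $p$ such that $e_r<2r$ for all large $r$.
\end{lemma}

\begin{proof}
Write $\alpha=\theta+\theta^{-1}-2$. Since $|\alpha+2|\geq3$, the number $\theta$ is not a root of unity. Let $p\geq5$ be a prime modulo which $\alpha(\alpha+4)$ is a nonzero square. Then $\theta\in\Z_p^\times$ and $\theta^2\not\equiv1$ modulo $p$. The quadratic transformation \cite[Section 3.1]{aar}
\[
{}_2F_1(-2n,-2n;1;\theta)=(1-\theta)^{2n}\,{}_2F_1\left(-n,n+\tfrac12;1;-4/\alpha\right),
\]
compared termwise with \eqref{eq:A}, shows that
\[
A(n,n,2n)=\binom{2n}nB(n;\theta),\qquad B(n;\theta)=\sum_{|j|\leq n}\binom{2n}{n+j}^2\theta^j.
\]
Let $q=p^{r-1}$. Modulo $p^{2r}$, we have $\binom{2pq}i^2\equiv0$ if $p\nmid i$, and $\binom{2pq}{pi}^2\equiv\binom{2q}i^2$ by \cite[Lemma 5.3(a)]{straub}. Hence $B(pq;\theta)\equiv B(q;\theta^p)$. Moreover, $\binom{2pq}{pq}$ and $\binom{2q}q$ are congruent units. So $e_r\geq2r$ implies that $p^{2r}$ divides $B(q;\theta^p)-B(q;\theta)$.

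Let $a=v(\theta^{p-1}-1)$, which is finite. In this difference, a term with $0<|j|<q$ has valuation at least $2(r-1-v(j))+v(j)+a\geq r+a$. The terms with $j=\pm q$ add up to
\[
\theta^{-pq}(\theta^{(p-1)q}-1)(\theta^{(p+1)q}-1),
\]
which has valuation $r+a-1$. This is less than $2r$ for $r\geq a$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:class}, necessity]
Assume \eqref{eq:sc} for all $p\geq7$, all $r$ and all admissible $\bn$.

Let $\ell\geq2$. Theorem~\ref{thm:exact}(a), applied to a prime $p\geq7$ not dividing $\alpha$, shows that $\alpha=\pm1$. This settles $\ell\geq3$. If $\ell=2$, then $t>1$ for all $p\geq7$, which means that $p$ divides
\[
\Sigma_p=\sum_{m=1}^{p-1}\frac{c_m\alpha^m}{m^2}.
\]
If $D_1\geq4$, Bertrand's postulate provides a prime $p\geq7$ with $D_1<p<2D_1$ (for $D_1=4$, take $p=7$). Then $\Sigma_p\equiv\alpha D_1!D_2!\not\equiv0$. For $D_1\in\{2,3\}$, we have the following values.
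\[
\begin{array}{c|ccccc}
\lambda&(3,1),(3,2)&(3,3)&(4,1),(4,2)&(4,3)&(4,4)\\\hline
\Sigma_7\bmod7&5\alpha+5&\alpha+2&6\alpha+5&5\alpha+2&\alpha+2
\end{array}
\]
These vanish only in case (c), and for $\lambda=(4,3)$ with $\alpha=1$. The latter is excluded by $\Sigma_{11}\equiv12+135+11200/3\equiv1$ modulo $11$. The partitions with $D_1\leq1$ form case (b).

Now let $\ell=1$. If $d=2$, then \eqref{eq:d2} and Theorem~\ref{thm:exact}(a) show that $1+\alpha\in\{0,\pm1\}$, so $\alpha$ is $-1$ or $-2$. Suppose that $d\geq3$. By Lemma~\ref{lem:unit}, the number $z=-1/\alpha$ is a unit at every prime $p\geq7$, so Lemma~\ref{lem:XYZ} applies at all these primes.

If $D\geq7$, choose a prime $p\geq7$ with $p\leq D<2p$. Then $Z\equiv zD!/p\not\equiv0$, a contradiction. For $2\leq D\leq6$, we use the following reductions modulo $p$, in which entries that are not needed are left blank.
\[
\begin{array}{c|c|l|l}
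D&p&Z&X^2+2Y\\\hline
2&7&z+z^3+6z^4+3z^5+z^6&\\
3&7&5z+6z^2+3z^3+2z^4&5z+4z^2+z^3+2z^4\\
4&7&5z+5z^2+2z^3&3z(3z+2)\\
5&7&z^2&\\
6&11&10z+3z^2+5z^3&5z(5z+2)
\end{array}
\]
For $D=5$, we have $Z\not\equiv0$. For $D=4$ and $D=6$, the last column forces $z\equiv4$, and then $Z\equiv4$ and $Z\equiv1$, respectively. So these three cases do not occur.

For $D=2$, Lemma~\ref{lem:d3} leaves $\alpha\in\{-1,-2,-3,-4\}$. The first three values give $z\equiv1,4,5$ and $Z\equiv5,1,5$ modulo $7$. Hence $\alpha=-4$.

For $D=3$, the two polynomials in the table differ by $2z^2(1+z)$. So $z\equiv-1$, that is, $\alpha\equiv-27$ modulo $7$. On this class, $F_1\equiv1+6z+90z^2\equiv1$, so that $h=1$. By Theorem~\ref{thm:exact}(c), both $\alpha$ and $-27$ have $t=\infty$ at $p=7$, the former by assumption and the latter by the sufficiency part. Lemma~\ref{lem:unique} gives $\alpha=-27$, which completes the proof.
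\end{proof}

\begin{thebibliography}{99}

\bibitem{ao} B.~Alinquant and R.~Osburn, \emph{On sporadic sequences}, arXiv:2312.07134.

\bibitem{at} T.~Amdeberhan and R.~Tauraso, \emph{Supercongruences for the Almkvist--Zudilin numbers}, Acta Arith. \textbf{173} (2016), 255--268.

\bibitem{aar} G.~E.~Andrews, R.~Askey and R.~Roy, \emph{Special Functions}, Cambridge University Press, 1999.

\bibitem{apery} R.~Ap\'ery, \emph{Irrationalit\'e de $\zeta(2)$ et $\zeta(3)$}, Ast\'erisque \textbf{61} (1979), 11--13.

\bibitem{bachmann} Bachmann, \emph{There are infinitely many non-Wolstenholme and non-Wieferich primes}, arXiv:2612.09531.

\bibitem{beukers} F.~Beukers, \emph{Some congruences for the Ap\'ery numbers}, J. Number Theory \textbf{21} (1985), 141--155.

\bibitem{bv} F.~Beukers and M.~Vlasenko, \emph{Dwork crystals III: from excellent Frobenius lifts towards supercongruences}, arXiv:2105.14841.

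\bibitem{coster} M.~J.~Coster, \emph{Supercongruences}, Ph.D. thesis, Universiteit Leiden, 1988.

\bibitem{dwork} B.~Dwork, \emph{On the rationality of the zeta function of an algebraic variety}, Amer. J. Math. \textbf{82} (1960), 631--648.

\bibitem{elkies} N.~D.~Elkies, \emph{The existence of infinitely many supersingular primes for every elliptic curve over $\mathbb{Q}$}, Invent. Math. \textbf{89} (1987), 561--567.

\bibitem{gessel} I.~M.~Gessel, \emph{Some congruences for Ap\'ery numbers}, J. Number Theory \textbf{14} (1982), 362--368.

\bibitem{granville} A.~Granville, \emph{Arithmetic properties of binomial coefficients I: Binomial coefficients modulo prime powers}, CMS Conf. Proc. \textbf{20} (1997), 253--276.

\bibitem{hp} Kh.~Hessami Pilehrood and T.~Hessami Pilehrood, \emph{Congruences arising from Ap\'ery-type series for zeta values}, arXiv:1108.1893.

\bibitem{liu} J.-C.~Liu, \emph{An extension of Gauss congruences for Ap\'ery numbers}, arXiv:2404.16636.

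\bibitem{mimura} Y.~Mimura, \emph{Congruence properties of Ap\'ery numbers}, J. Number Theory \textbf{16} (1983), 138--146.

\bibitem{oss} R.~Osburn, B.~Sahu and A.~Straub, \emph{Supercongruences for sporadic sequences}, Proc. Edinb. Math. Soc. \textbf{59} (2016), 503--518.

\bibitem{pm} S.~Pineda Montoya, \emph{Higher Gessel--Lucas congruences and logarithmic columns for the fifteen sporadic Ap\'ery-like sequences}, arXiv:2612.16252.

\bibitem{robert} A.~M.~Robert, \emph{A Course in $p$-adic Analysis}, Springer, 2000.

\bibitem{silverman} J.~H.~Silverman, \emph{The Arithmetic of Elliptic Curves}, 2nd ed., Springer, 2009.

\bibitem{straub} A.~Straub, \emph{Multivariate Ap\'ery numbers and supercongruences of rational functions}, Algebra Number Theory \textbf{8} (2014), 1985--2008; arXiv:1401.0854.

\bibitem{sun} Z.-W.~Sun, conjecture in entry A244973 of \emph{The On-Line Encyclopedia of Integer Sequences}.

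\bibitem{tauraso} R.~Tauraso, \emph{Congruences involving the reciprocals of central binomial coefficients}, arXiv:0906.5150.

\end{thebibliography}

\end{document}
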